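\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\pr}[1]{\mathrm{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Rainbow Connectivity Beyond the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow edge (vertex) connectivity of a graph is the least number of colours on its edges (vertices) with which every two vertices are joined by a path repeating no colour on its edges (internal vertices). For random $r$-regular graphs, the diameter has been the only lower bound on these parameters. We show that for every $r\ge3$ both exceed the diameter by a constant factor, and we determine the gap asymptotically for large $r$. The rainbow edge connectivity is $\log n/\log((\kappa+o_r(1))r)$ for an explicit constant $\kappa\approx0.3769$. For vertices the same formula holds with the smaller constant $1/e$. The lower bounds hold in all strong spectral expanders.
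\end{abstract}

\section{Introduction}
A path in an edge-coloured graph is \emph{rainbow} if no colour occurs on it twice. The \emph{rainbow connectivity} $rc(G)$ of a connected graph $G$, defined by Chartrand et al.~\cite{chartrand}, is the least number of colours in an edge colouring that joins every two vertices by a rainbow path. The \emph{rainbow vertex connectivity} $rvc(G)$ of Krivelevich and Yuster \cite{ky} is defined in the same way for vertex colourings, where only the internal vertices of the path need distinct colours. Clearly $rc(G)\ge diam(G)$ and $rvc(G)\ge diam(G)-1$.

Much of the work on random graphs asks how close these bounds are to the truth. Heckel and Riordan \cite{hr} proved that in the random graph process the diameter and the rainbow connectivity reach the value $2$ together, and they conjectured \cite{hr2} that the thresholds differ for larger fixed values. Frieze and Tsourakakis \cite{ft} showed that at the connectivity threshold the rainbow connectivity is asymptotic to the larger of the diameter and the number of leaves.

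We consider the uniformly random $r$-regular graph $G_{n,r}$, with $r\ge3$ fixed and $nr$ even. We write \emph{whp} for probability tending to $1$ as $n\to\infty$, and all logarithms are natural. The diameter of $G_{n,r}$ is whp $(1+o(1))\log n/\log(r-1)$, see \cite{vega}. After a polylogarithmic bound in \cite{ft}, Dudek, Frieze and Tsourakakis \cite{dft} proved that $rc(G_{n,r})=O(\log n)$ whp for $r\ge4$, and they raised the problem of finding the hidden constant. Molloy \cite{molloy} extended their bound to $r=3$. Kam\v{c}ev, Krivelevich and Sudakov \cite{kks} obtained the upper bound $c\log n/\log r$ with an absolute constant $c$, for $rc(G_{n,r})$ when $r\ge5$ and for $rvc(G_{n,r})$ when $r\ge28$.

These results leave open whether the two parameters are asymptotic to the diameter. Our first theorem shows that this fails for every $r$.

\begin{theorem}\label{moore}
Fix $r\ge3$. Every connected $n$-vertex graph $G$ of maximum degree at most $r$ satisfies
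$$\min\{rc(G),\,rvc(G)\}\ge\frac{2\log n}{\log(\lfloor r^2/4\rfloor+1)}-O(\log\log n).$$
\end{theorem}

Indeed, $\lfloor r^2/4\rfloor+1<(r-1)^2$. For example, a random cubic graph whp needs at least $1.26$ times as many colours as its diameter.

The main aim of this paper is to find the true size of the gap. For $0\le z\le1$ put
$$\sigma(z)=\sqrt{(1-z)e^z},\qquad \psi(z)=e^z/2.$$
Let $\cW$ be the convex hull of the point $(1,1)$ and the points $(\sigma(z),\psi(z))$ with $\frac12\le z\le1$. Writing $|K|$ for area, define
$$K=\{(A,B)\in\mathbb R_{\ge0}^2:\ \psi A^2+2\sigma AB+B^2\le1\text{ for all }(\sigma,\psi)\in\cW\},\qquad \kappa=\frac1{2e|K|}.$$
The closed set $K$ lies in the triangle $A+B\le1$ and misses its corner $(1,0)$, so $\kappa>1/e$. Numerical integration gives $\kappa\approx0.3769$.

\begin{theorem}\label{ranreg}
For every $0<\zeta<\frac1{10}$ and every sufficiently large fixed $r$, whp
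\begin{align*}
\frac{\log n}{\log((\kappa+\zeta)r)}&\le rc(G_{n,r})\le\frac{\log n}{\log((\kappa-\zeta)r)},\\
\frac{\log n}{\log((e^{-1}+\zeta)r)}&\le rvc(G_{n,r})\le\frac{\log n}{\log((e^{-1}-\zeta)r)}.
\end{align*}
\end{theorem}

Equivalently, with $o_r(1)$ tending to zero as $r$ grows, whp $G=G_{n,r}$ satisfies
$$rc(G)-diam(G)=\Bigl(\log\frac1\kappa+o_r(1)\Bigr)\frac{\log n}{\log^2r},\qquad rvc(G)-diam(G)=(1+o_r(1))\frac{\log n}{\log^2r}.$$
In particular, for large $r$ the two rainbow parameters also differ from each other by $\Omega(\log n)$.

The lower bounds use only expansion. An $(n,r,\lambda)$-graph is an $r$-regular graph of order $n$ whose nontrivial eigenvalues lie in $[-\lambda,\lambda]$. By Friedman's theorem \cite{friedman}, $G_{n,r}$ is whp such a graph with $\lambda=2\sqrt r$.

\begin{theorem}\label{expander}
For every $\zeta>0$ there are $\mu,C>0$ such that every $(n,r,\lambda)$-graph $G$ with $\lambda\le\mu r$ satisfies
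$$rc(G)\ge\frac{\log n}{\log((\kappa+\zeta)r)}-C\quad\text{and}\quad rvc(G)\ge\frac{\log n}{\log((e^{-1}+\zeta)r)}-C.$$
\end{theorem}

The constant $1/e$ comes from the uniformly random colouring, in which $q$ objects receive all $q$ colours with probability $e^{-q+o(q)}$. For edges one can do better by making repetitions of colours occur together. A vertex may choose one of several disjoint pairs of colours and use only this pair on most of its edges. Our construction mixes such vertices with ordinary ones.

The hard part is to show that no other colouring is better. An entropy argument shows that, in an expander, the only correlations which matter are those between consecutive edges of a path. An inequality for monomer--dimer partition functions then shows that disjoint pairs of colours make the best use of these correlations. Finally, the best way of sharing the edges between their endpoints is given by a planar isoperimetric inequality, and this is where the area of $K$ enters. Section 2 proves the edge statements of the three theorems, and Section 3 the vertex statements.

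\section{Edge rainbow connectivity}
\subsection{Rainbow connectivity and maximum degree}
We build a rainbow path from either end and compare the numbers of choices. Weights of this kind were used by Kr\'al', Norin and Volec \cite{knv} to count induced cycles.

\begin{proof}[Proof of Theorem \ref{moore} for edges]
Put $b=\lfloor r^2/4\rfloor$ and fix a colouring with $q$ colours. For a rainbow path $P=v_0\dots v_\ell$ and $0<i<\ell$, let $p_i$ be the number of edges at $v_i$ whose colour appears on $v_0\dots v_i$. Set
$$f(P)=\prod_i\frac1{r-p_i},\qquad g(P)=\prod_i\frac1{p_i},\qquad\text{so that}\quad f(P)g(P)\ge b^{1-\ell}.$$
Given $v_0\dots v_i$, there are at most $r-p_i$ choices for $v_{i+1}$. Hence $\sum f(P)\le nr$, where the sum is over all rainbow paths of length $\ell$. Given the colour set of $P$ and the segment $v_i\dots v_\ell$, we know the colours of $v_0\dots v_i$, and so there are at most $p_i$ choices for $v_{i-1}$. Hence $\sum g(P)\le nr\binom q\ell$. By Cauchy--Schwarz, the number of rainbow paths of length $\ell$ is at most $nr\bigl(\binom q\ell b^{\ell-1}\bigr)^{1/2}$. If all pairs are joined, a second application of Cauchy--Schwarz gives $n-1\le r\sqrt q\,(b+1)^{q/2}$, and the bound follows.
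\end{proof}

\begin{remark}
Without expansion the base $(\frac12+o_r(1))r$ cannot be improved. On $\mathbb Z_k\times[s]^k$, with $k$ large and even, join $(i,x)$ to $(i+1,y)$ in colour $i$ whenever $x$ and $y$ agree outside coordinate $i$. Any two vertices with the same $i$ are now joined by a rainbow path. On each set $\mathbb Z_k\times\{x\}$ add a cubic graph which is rainbow-connected by $O(\log k)$ new colours \cite{molloy}. The result has degree $2s+3$ and rainbow connectivity at most $(1+o(1))\log n/\log s$.
\end{remark}

\subsection{The monomer--dimer lemma}
We first record some convexity facts. Every $(\sigma,\psi)\in\cW$ satisfies $\sigma\le1$ and $\sigma^2\le\psi\le e/2$. Hence $K$ is convex, is closed under decreasing the coordinates, and contains $(0,1)$ and $(\sqrt{2/e},0)$. For $C\in\{\cW,K\}$ let $h_C(s,y)=\max_{(a,b)\in C}(as+by)$. This function is sublinear. For $s,y\ge0$, first-order optimality gives
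\begin{equation}\label{support}
h_C(s/a,\,y/b)\le s+y\quad\text{if $(a,b)$ maximises $s\log a+y\log b$ over $C$.}
\end{equation}
Here and below, a term with zero coefficient or numerator is zero.

For $m\ge0$ and $d>0$ let
$$\phi(m,d)=\max\Bigl\{\sqrt{m^2+d/2},\ \max_x|x|e^{-(x-m)^2/2d}\Bigr\}.$$
The next lemma is proved by the distribution function method of Nazarov and Podkorytov \cite{np}.

\begin{lemma}\label{gauss}
If $m\ge0$, $p\ge2$ and $X$ is a centred Gaussian variable of variance $1/p$, then $\E|m+X|^p\le\phi(m,1)^p$.
\end{lemma}
\begin{proof}
Let $V(x)=\frac12(x-m)^2-\log|x|$ and $V_0(x)=\frac12x^2-\log\phi(m,1)$. The claim is equivalent to $\int e^{-pV}\le\int e^{-pV_0}$. By the definition of $\phi$, it holds for $p=2$, and $\min V\ge\min V_0$. Let $w(L)$ and $w_0(L)$ be the measures of $\{V<L\}$ and $\{V_0<L\}$, so that $w_0(L)^2=8(L-\min V_0)^+$.

On each half-line $V''\ge1$, and $V(-x)\ge V(x)$ for $x>0$. Let $L_1=\min_{x<0}V(x)$. For $L\le L_1$ the set $\{V<L\}$ is a single interval or empty, and $V''\ge1$ gives $w(L)\le w_0(L)$. For $L>L_1$ it has the form $(-b',-a')\cup(a,b)$ with $0<a\le a'<b'\le b$. From $V(a)=V(b)$ and the trapezoid bound for $\int_a^b dx/x$,
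$$m=\frac{a+b}2-\frac{\log(b/a)}{b-a}\ge\frac{a+b}2-\frac{a+b}{2ab},\qquad\text{so}\qquad a-\frac1b\le\frac{2ma}{a+b}.$$
In the same way $a'-1/b'\le-2ma'/(a'+b')$. Since $a/b\le a'/b'$, adding these gives $a+a'\le1/b+1/b'$. Therefore
$$V'(b)+|V'(-b')|=b+b'-\frac1b-\frac1{b'}\le w(L),\qquad w'(L)\ge\frac1{V'(b)}+\frac1{|V'(-b')|}\ge\frac4{w(L)}.$$
Thus $w^2-w_0^2$ is nondecreasing for $L>L_1$. Either $w\le w_0$ everywhere and we are done, or there is $L^*$ such that $w\le w_0$ below $L^*$ and $w\ge w_0$ above it. In that case
$$\int(e^{-pV_0}-e^{-pV})=p\int e^{-pL}(w_0-w)\,dL\ge pe^{-(p-2)L^*}\int e^{-2L}(w_0-w)\,dL\ge0.\qedhere$$
\end{proof}

A \emph{cover} is a partition of $[q]$ into singletons and pairs. For a vector $m$ and a symmetric matrix $M$, the monomer--dimer partition function is the following sum over covers:
$$\Xi(m,M)=\sum_{\cC}\ \prod_{\{c\}\in\cC}m_c\prod_{\{c,c'\}\in\cC}M_{cc'}.$$
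We bound it as Ball \cite{ball} bounded sections of the cube, by the Brascamp--Lieb inequality. We use the form due to Chen, Dafnis and Paouris \cite[Theorem 1(i)]{cdp}: if $X$ is a centred Gaussian vector whose covariance matrix satisfies $M\preceq\mathrm{diag}(p_cM_{cc})$, then $\E\prod_cf_c(X_c)\le\prod_c(\E f_c(X_c)^{p_c})^{1/p_c}$ for all measurable $f_c\ge0$.

\begin{lemma}\label{dimer}
Let $m\in\mathbb R^q_{\ge0}$, and let $M$ be positive semidefinite with nonnegative entries and row sums $d_c$. Then $\log\Xi(m,M)\le\sum_ch_{\cW}(m_c,d_c/2)-q$.
\end{lemma}
\begin{proof}
By continuity assume that all $d_c>0$. The matrix $\mathrm{diag}(d)-M$ is a Laplacian, so $M\preceq\mathrm{diag}(d)$. We show that $\Xi(m,M)\le\prod_c\phi(m_c,d_c)$ for every entrywise nonnegative $M$ with $0\preceq M\preceq\mathrm{diag}(d)$. This statement is invariant under rescaling the coordinates, so we may take all $d_c=1$.

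Among the matrices $0\preceq M'\preceq\mathrm{Id}$ whose off-diagonal entries are at least those of $M$, take one of minimum trace. Since $\Xi$ does not depend on the diagonal, we may replace $M$ by this matrix. We claim that its diagonal entries are at most $\frac12$. Suppose, say, that $a>\frac12$ in
$$M=\begin{pmatrix}a&b^T\\b&M_0\end{pmatrix},\qquad\text{and consider}\qquad M'=\begin{pmatrix}1/2&b^T\\b&M_0+(2-1/a)bb^T\end{pmatrix}.$$
Taking Schur complements gives $bb^T/a\preceq M_0\preceq\mathrm{Id}-bb^T/(1-a)$, with $b=0$ if $a=1$. Since $1/a+1/(1-a)\ge4$, the lower block of $M'$ lies between $2bb^T$ and $\mathrm{Id}-2bb^T$. Hence $0\preceq M'\preceq\mathrm{Id}$. From $M^2\preceq M$ we have $|b|^2\le a(1-a)$, so the trace has dropped by at least $(2a-1)^2/2$. This is a contradiction.

Let $X$ be a centred Gaussian vector with covariance $M$. By Wick's formula, $\Xi(m,M)=\E\prod_c(m_c+X_c)$. A coordinate with $M_{cc}=0$ contributes the factor $m_c\le\phi(m_c,1)$. To the others we apply the inequality of \cite{cdp} with $p_c=1/M_{cc}\ge2$, and then Lemma \ref{gauss}. This proves the product bound.

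It remains to check that $1+\log\phi(m,d)\le h_{\cW}(m,d/2)$. For the second term of $\phi$, the inequality $|x|\le e^{m+|x-m|-1}$ bounds the left side by $m+d/2$, and $(1,1)\in\cW$. For the first term put $f=\sqrt{m^2+d/2}$ and $z=d/2f^2$. Using $x\ge1+\log x$ twice,
$$\sigma(z)m+\psi(z)\frac d2=(1-z)fe^{z/2}+\frac z2f^2e^z\ge1+\log f.$$
The point $(\sigma(z),\psi(z))$ lies in $\cW$ if $z\ge\frac12$, and is dominated by $(1,1)$ otherwise.
\end{proof}

\subsection{The isoperimetric lemma}
We write $H$ for entropy, $I$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. We often use Gibbs' inequality $H(X)+\E\log\omega(X)\le\log\sum_x\omega(x)$. For $0\le p\le1$ define
$$\gamma(p)=\min_{(A,B)\in K}\ \Bigl(2p\log\frac pA+2(1-p)\log\frac{1-p}B\Bigr).$$
This function is continuous, since $\max_K(p\log A+(1-p)\log B)$ is finite, convex and lower semicontinuous on $[0,1]$.

We also need an area formula. Given vectors $(a_i,b_i)\ge0$, draw a polygonal line from the first axis to the second with sides $(-b_i,a_i)$, in decreasing order of $a_i/b_i$. Together with the axes it bounds a convex region $L$. Cutting $L$ into horizontal strips shows that
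\begin{equation}\label{area}
2|L|=2\sum_{i<i'}a_ib_{i'}+\sum_ia_ib_i=\sum_{i,i'}\max\{a_ib_{i'},\,a_{i'}b_i\}.
\end{equation}

\begin{lemma}\label{iso}
Suppose that each edge of an $(n,r,\lambda)$-graph is owned by one of its ends. Let $(v,w)$ be a random directed edge with the same law as $(w,v)$, and let $p_v$ be the probability, given $v$, that $v$ owns this edge. Then
$$H(w\mid v)+\E\gamma(p_v)\le\log(e\kappa r+4\lambda).$$
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $v$ and let $(A_v,B_v)$ attain $\gamma(p_v)$. Put $a_v=\sqrt{\nu_v}\,p_v/A_v$ and $b_v=\sqrt{\nu_v}\,(1-p_v)/B_v$. By \eqref{support}, $h_K(a_v,b_v)\le\sqrt{\nu_v}$. In particular $\|a\|_2\le\sqrt{e/2}$ and $\|b\|_2\le1$. Give $(v,w)$ the weight $\omega=a_vb_w$ if $v$ is the owner, and $\omega=a_wb_v$ otherwise. By symmetry,
$$\E\log\omega=2\E\bigl[p_v\log a_v+(1-p_v)\log b_v\bigr]=\E\gamma(p_v)-H(v).$$
So Gibbs' inequality bounds the left side of the lemma by $\log\sum\max\{a_vb_w,a_wb_v\}$, where the sum is over directed edges.

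Let $f_v=b_v1_{[0,a_v/b_v]}\in L^2(\mathbb R)$, with $f_v=0$ if $b_v=0$. Then $\|f_v\|^2=a_vb_v$, and the maximum equals $a_vb_w+a_wb_v-\langle f_v,f_w\rangle$. Applying the eigenvalue bound to each of the three terms, and then \eqref{area}, the sum is at most
$$\frac rn\sum_{v,w\in V}\max\{a_vb_w,a_wb_v\}+3\lambda\|a\|_2\|b\|_2\le\frac{2r|L|}n+4\lambda,$$
where $L$ is the region built from the vectors $(a_v,b_v)$. Minkowski's mixed area inequality (see \cite{schneider}), applied to $K$ and $L$ after reflection in both axes, gives $4|K||L|\le(\sum_vh_K(a_v,b_v))^2\le n$. Thus $2|L|/n\le e\kappa$.
\end{proof}

\subsection{Expanders}
The lower bound follows from a count of rainbow walks.

\begin{theorem}\label{count}
For every $\zeta>0$ there are $\mu,q_0>0$ with the following property. If $q\ge q_0$ and the edges of an $(n,r,\lambda)$-graph with $\lambda\le\mu r$ are coloured from $[q]$, then at most $n(e^{5\zeta}\kappa r)^q$ walks of length $q$ use every colour.
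\end{theorem}

\begin{proof}[Proof of Theorem \ref{expander} for edges]
Consider a rainbow colouring with $k$ colours, and fix a set of $q$ of them. Recolour all other edges from this set and apply Theorem \ref{count} with a smaller $\zeta$. At most $C'n((\kappa+\zeta/2)r)^q$ rainbow paths have the given colour set, where $C'$ takes care of $q<q_0$. Summing over all sets gives $n-1\le C'(1+(\kappa+\zeta/2)r)^k$. As $\lambda\ge1$, we have $r\ge1/\mu$, and so the base is at most $(\kappa+\zeta)r$ for small $\mu$.
\end{proof}

We now set up the proof of Theorem \ref{count}. Let $\cP$ be the set of walks to be counted. We may assume that $\zeta$ is small and that $|\cP|\ge n(r/e)^q$. Choose constants
\begin{equation}\label{hier}
\zeta\gg\eta_1\gg1/T_1\gg\delta_1\gg\epsilon\gg\eta_2\gg1/T_2\gg\delta_2\gg\mu,\ 1/q_0,
\end{equation}
each sufficiently small in terms of the earlier ones. In this subsection and the next, $o(1)$ tends to zero with $\mu$ and $1/q_0$.

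\medskip\noindent\textbf{Groups.} A colour is \emph{popular} if it is used on more than a $1/(\zeta q)$ fraction of the edges. There are at most $\zeta q$ popular colours. For any other colour $c$, let $V_c$ be the set of vertices incident with at least $\epsilon r$ edges of colour $c$. For popular $c$ put $V_c=\emptyset$. Then $|V_c|\le n/(\epsilon\zeta q)$, and each vertex lies in at most $1/\epsilon$ of these sets. Write $c\sim c'$ if $|V_c\cap V_{c'}|\ge\epsilon n/q$. This defines a graph on the colours with maximum degree at most $1/(\zeta\epsilon^3)$. The \emph{groups} at a vertex $v$ are the components of the subgraph induced on $\{c:v\in V_c\}$.

Let $\cA_1$ be the set of singletons $\{c\}$ with $c$ not popular, and let $\cA_2$ be the set of pairs contained in some group. The two colours of such a pair are at distance at most $1/\epsilon$, so $|\cA_2|\le\Delta q$ with $\Delta=\Delta(\zeta,\epsilon)$. We call the members of $\cA_1\cup\cA_2$ \emph{items}.

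\medskip\noindent\textbf{Labels.} Give each edge of colour $c$ an owner among its ends, choosing an end in $V_c$ if there is one. For an edge $vw$ of colour $c$, its \emph{label} at $v$ is
$$j(v,w)=\begin{cases}0&\text{if $w$ is the owner,}\\ c&\text{if $v$ is the owner and $v\in V_c$,}\\ *&\text{otherwise.}\end{cases}$$
At most $2+1/\epsilon$ labels occur at any vertex. The \emph{state} of the directed edge $(v,w)$ is $(v,j(v,w))$.

A walk $W=uvw$ with colours $c,c'$ \emph{emits} a set $J(W)$ of items, as follows. If $j(v,u)$ and $j(v,w)$ are distinct colours in one group at $v$, it emits only the pair $\{c,c'\}$. Otherwise it emits $\{c\}$ if $j(u,v)\in\{0,*\}$ and $c$ is not popular, and it emits $\{c'\}$ if $j(v,w)=c'$. Note that $J(W)$ is determined by the states of $(u,v)$ and $(v,w)$.

For $P=v_0\dots v_q\in\cP$, let $\xi_t$ be the state of $(v_t,v_{t+1})$ and let $W_t=v_tv_{t+1}v_{t+2}$. The items emitted by $W_0,\dots,W_{q-2}$ are pairwise disjoint. They contain every colour that is not popular, except possibly those of the first and last edges. Adding the missing colours as singletons gives a cover $\cC=\cC(P)$. For a probability distribution $\nu$ on $\cP$, let $x_\alpha=\pr{\alpha\in\cC}$ for each singleton or pair $\alpha$, and define
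\begin{align*}
\mathcal M(\nu)&=H(\xi_0)+\sum_{t=0}^{q-2}H(\xi_{t+1}\mid\xi_t)+H(v_q\mid\xi_{q-1}),\\
\mathcal G(\nu)&=H(\cC)+\sum_\alpha(x_\alpha\log x_\alpha-x_\alpha).
\end{align*}
The first quantity is the entropy of the Markov chain approximating $\nu$. The second is minus the relative entropy of $\cC$ with respect to independent Poisson variables with means $x_\alpha$. The entropy lemma below, proved in the next subsection, says that the Markov chain has to pay this Poisson cost.

\begin{lemma}\label{entropy}
Some distribution $\nu$ on $\cP$ satisfies $\log|\cP|\le\mathcal M(\nu)+\mathcal G(\nu)+4\zeta q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{count}]
Let $P$ have the law $\nu$ of Lemma \ref{entropy}. Let $(v,w)$ be a uniformly random edge of $P$, taken in a random direction. Let $\hat v$ be the vertex at a uniformly random internal position of $P$, and let $j^-,j^+$ be the labels at $\hat v$ of the two edges there, in random order. Define $p_v$ as in Lemma \ref{iso}, and put $\hat p=\pr{j^+\ne0\mid\hat v}$. The law of $(v,j(v,w))$ is a mixture in which the law of $(\hat v,j^+)$ has weight $1-1/q$. By the concavity of conditional entropy and the uniform continuity of $\gamma$,
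\begin{equation}\label{mix}
(q-1)H(j^+\mid\hat v)\le qH(j(v,w)\mid v),\qquad \E\gamma(\hat p)=\E\gamma(p_v)+o(1).
\end{equation}

\textbf{Claim 1.} $\mathcal M(\nu)\le\log n+qH(w\mid v)-(q-1)I(j^-;j^+\mid\hat v)+\log(2+1/\epsilon)$.

Write $j_t^\pm=j(v_t,v_{t\pm1})$. By the chain rule, $\mathcal M(\nu)$ is at most
$$H(v_0,j_0^+)+\sum_{t=0}^{q-1}H(v_{t+1}\mid v_t,j_t^+)+\sum_{t=1}^{q-1}H(j_t^+\mid v_t,j_t^-).$$
This equals $\sum_{t=0}^{q-1}H(v_t,v_{t+1})-\sum_{t=1}^{q-1}\bigl(H(v_t)+I(j_t^-;j_t^+\mid v_t)\bigr)$, so it is unchanged when $P$ is reversed. Averaging over the two directions and using concavity, it is at most
$$\log n+\log(2+1/\epsilon)+qH(w\mid v,j(v,w))+(q-1)H(j^+\mid\hat v,j^-).$$
The claim now follows from \eqref{mix}.

\textbf{Claim 2.} $\mathcal G(\nu)\le-q+(q-1)\bigl(I(j^-;j^+\mid\hat v)+\E\gamma(\hat p)\bigr)$.

Regard groups at different vertices as distinct. The labels at a vertex fall into \emph{classes}, namely $\{0\}$, $\{*\}$ and the groups. Let $g^\pm$ be the class of $j^\pm$. For a group $g$, let $s_g$ and $y_g$ be the expected numbers of internal positions of $P$ with exactly one and exactly two labels in $g$. Let $\pi_g$ be the law of $j^+$ given $g^+=g$. Let $\pi'_g$ be its law given $g^+=g\ne g^-$, and let $\pi''_g$ be the law of $(j^-,j^+)$ given $g^-=g^+=g$. Choose $(\sigma_g,\psi_g)\in\cW$ to maximise $s_g\log\sigma+y_g\log\psi$.

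We have $x_{\{c,c'\}}=\sum_g2y_g\pi''_g(c,c')$ and $x_{\{c\}}=x^*_c+\sum_gs_g\pi'_g(c)$. Here $x_c^*\ge0$ accounts for edges labelled $*$ and for the two ends of $P$. Define
$$m_c=x_c^*+\sum_g\frac{s_g}{\sigma_g}\pi_g(c),\qquad M_{cc'}=\sum_g\frac{2y_g}{\psi_g}\pi_g(c)\pi_g(c').$$
The matrix $M$ is positive semidefinite. Lemma \ref{dimer}, sublinearity and \eqref{support} give
$$\log\Xi(m,M)\le\sum_cx_c^*+\sum_g(s_g+y_g)-q=\sum_\alpha x_\alpha-q.$$
By Gibbs' inequality for $\cC$, followed by the log-sum inequality,
\begin{align*}
\mathcal G(\nu)+q&\le\sum_cx_{\{c\}}\log\frac{x_{\{c\}}}{m_c}+\sum_{\{c,c'\}}x_{\{c,c'\}}\log\frac{x_{\{c,c'\}}}{M_{cc'}}\\
&\le\sum_g(s_g\log\sigma_g+y_g\log\psi_g)+\sum_g\bigl(s_gD(\pi'_g\|\pi_g)+y_gD(\pi_g''\|\pi_g\otimes\pi_g)\bigr).
\end{align*}
By the chain rule, $I(j^-;j^+\mid\hat v)-I(g^-;g^+\mid\hat v)$ is the mean relative entropy of the law of $(j^-,j^+)$ given $(\hat v,g^-,g^+)$ with respect to $\pi_{g^-}\otimes\pi_{g^+}$. (For the classes $\{0\}$ and $\{*\}$, $\pi_g$ is a point mass.) When $g^-\ne g^+$, bound this relative entropy from below by the sum for the two marginals, and use convexity. This shows that the last sum above is at most $(q-1)\bigl(I(j^-;j^+\mid\hat v)-I(g^-;g^+\mid\hat v)\bigr)$.

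Put $\sigma_g=\psi_g=1$ for the classes $\{0\}$ and $\{*\}$. Let $\Omega(g,g)=\psi_g$, and $\Omega(g,g')=\sigma_g\sigma_{g'}$ for $g\ne g'$. The other sum over $g$ equals $(q-1)\E\log\Omega(g^-,g^+)$. It thus suffices to prove, conditionally on $\hat v$, that
$$\E\log\Omega(g^-,g^+)-I(g^-;g^+)\le\gamma(\hat p).$$
Let $(A,B)$ attain $\gamma(\hat p)$ and let $p_g=\pr{g^+=g}$. Put $A_{\{0\}}=B$, and $A_g=Ap_g/\hat p$ for the other classes. Let $(\bar\sigma,\bar\psi)\in\cW$ be the average of $(\sigma_g,\psi_g)$ over $g\ne\{0\}$ with weights $p_g/\hat p$. (The case $\hat p=0$ is trivial.) Since $\sigma_g\sigma_{g'}\le(\psi_g+\psi_{g'})/2$,
$$\sum_{g,g'}\Omega(g,g')A_gA_{g'}\le\bar\psi A^2+2\bar\sigma AB+B^2\le1.$$
Gibbs' inequality now gives $\E\log\Omega-I(g^-;g^+)\le2\sum_gp_g\log(p_g/A_g)=\gamma(\hat p)$, which proves Claim 2.

\smallskip
Adding the two claims and using \eqref{mix} and Lemma \ref{iso}, we get $\mathcal M(\nu)+\mathcal G(\nu)\le\log n+q\log(\kappa r)+o(q)$. The theorem follows from Lemma \ref{entropy}.
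\end{proof}

\subsection{The entropy lemma}
Here $P$ is uniform in $\cP$. We will show that, after conditioning on a small amount of information, the state $\xi_t$ says almost nothing about whether the items that it may emit next are still unused.

Let $t$ be uniform in $\{0,\dots,q-2\}$ and let $W^\circ$ be a uniformly random walk of length two, both independent of everything else. Let $\xi^\circ$ be the state of the first edge of $W^\circ$. We write $Q$ for the transition matrix of the simple random walk and $\Pi$ for the projection onto constants. Norms refer to the uniform probability measure on $V$. The first lemma lets us compute with $W^\circ$ in place of $W_t$. It rests on the expander walk estimate of Ajtai, Koml\'os and Szemer\'edi \cite{aks}.

\begin{lemma}\label{transfer}
For all $C,\beta>0$ there is $\theta>0$ such that the following holds when $\lambda\le\theta r$. If $I(Y;P)\le Cq$ and $\pr{(t,Y,W^\circ)\in\cB}\le\theta^3$, then $\pr{(t,Y,W_t)\in\cB}\le\beta$.
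\end{lemma}
\begin{proof}
Let $S_{t,y}$ be the set of vertices $v$ such that $(t,y,W)\in\cB$ for more than $\theta r^2$ of the walks $W$ starting at $v$. By Markov's inequality, the pairs $(t,y)$ with $|S_{t,y}|>\theta n$ have probability at most $\theta$. Delete them from $\cB$, so that their sets $S_{t,y}$ become empty. Fix $y$. For a walk of length $q$, let $N_0$ count the times $t$ with $v_t\in S_{t,y}$. Let $N_1$ and $N_2$ count the remaining odd and even times with $(t,y,W_t)\in\cB$.

For a uniformly random walk, the Markov property gives $\E\theta^{-N_i}\le2^q$ for $i=1,2$. Let $D_t$ be the diagonal matrix with entries $\theta^{-1/2}$ on $S_{t,y}$ and $1$ elsewhere. Then $\|D_t1\|^2\le2$ and $\|D_tQD_{t+1}\|\le\|D_t\Pi D_{t+1}\|+1\le3$. Hence $\E\theta^{-N_0}\le2\cdot3^q$.

The law of $P$ given $Y$ has mean relative entropy at most $(1+C)q$ with respect to the uniformly random walk. So Gibbs' inequality yields $\E N_i\le(C+3)q/\log(1/\theta)$ for $P$ and $i=0,1,2$. The probability in question is at most $\theta+6(C+3)/\log(1/\theta)$.
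\end{proof}

The next statement is a version of the pinning lemma of Montanari \cite{montanari} and of Raghavendra and Tan \cite{rt}.

\begin{lemma}\label{pin}
Let $X=(X_\alpha)_{\alpha\in\cA}$, $Z_0$ and $F\in[0,1]$ be random variables on a finite space. Independently, let $R$ contain each $\alpha$ independently with probability $\delta$, and put $Z=(Z_0,R,X_R)$. Let $J,J'$ be independent copies of a random subset of $\cA$ of size at most two, independent of all the above. If each $f_J$ is a $[0,1]$-valued function of $X_J$, then
$$\E\,\Cov(F,f_J\mid Z,J)^2\le\delta^{-1}\pr{J\cap J'\ne\emptyset}^{1/2}.$$
\end{lemma}
\begin{proof}
For a fixed set $S$ let $\Psi(S)=\E\bigl(\E[F\mid Z_0,X_S]^2\bigr)\in[0,1]$. In the covariance we may replace $F$ by $\E[F\mid Z_0,X_{R\cup J}]$. By Cauchy--Schwarz, the left side is then at most $\E[\Psi(R\cup J)-\Psi(R)]$. The law of $R\cup J$ has density $\rho(S)=\E_J[\delta^{-|J|}1_{J\subseteq S}]$ with respect to that of $R$. So this difference equals $\E[\Psi(R)(\rho(R)-1)]\le(\mathrm{Var}\,\rho(R))^{1/2}$. Finally, $\mathrm{Var}\,\rho(R)=\E\delta^{-|J\cap J'|}-1\le\delta^{-2}\pr{J\cap J'\ne\emptyset}$.
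\end{proof}

The groups and labels were designed to make the relevant collision probabilities small.

\begin{lemma}\label{spread}
\emph{(i)} Take two copies of $W^\circ$ which are independent given a common value of $\xi^\circ$. They emit a common singleton with probability at most $2\epsilon+o(1)$, and a common pair with probability $o(1)$.

\emph{(ii)} For $c\ne c'$, the probability that $W^\circ=uvw$ has $j(v,w)=c'$ and emits both $\{c\}$ and $\{c'\}$ is at most $\epsilon\,\pr{j(v,w)=c'}+\epsilon/q$.
\end{lemma}
\begin{proof}
Let $\omega(u)=\max_c|N(u)\cap V_c|/r$. For a uniformly random vertex $u$,
$$\E\,\omega(u)^2\le\sum_c\|Q1_{V_c}\|^2\le\sum_c\frac{|V_c|}n\Bigl(\frac{|V_c|}n+\mu^2\Bigr)=o(1).$$
Suppose that the copies $uvw$ and $uv'w'$ both emit an item containing $c$. If $v$ or $v'$ lies in $V_c$, then the middle vertex of one copy lies in $V_c$ for a colour $c$ of the other. Summing over the labels at $u$, this has probability at most $4(2+1/\epsilon)\E\,\omega(u)=o(1)$. Otherwise the item is $\{c\}$, both $uv$ and $uv'$ have colour $c$, and their label at $u$ is $0$ or $*$. By the choice of owners $u\notin V_c$, so fewer than $\epsilon r$ edges at $u$ have colour $c$. Each of the two labels therefore contributes at most $\epsilon$. This proves (i).

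In (ii), the case $v\notin V_c$ contributes at most the first term. If $v\in V_c$, then $j(u,v)\in\{0,*\}$ forces $j(v,u)=c$. So $c$ and $c'$ lie in different groups at $v$, and $v$ belongs to the set $V_c\cap V_{c'}$, which then has size less than $\epsilon n/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entropy}]
For $i=1,2$, split the times $0,\dots,q-2$ into $T_i$ intervals of nearly equal length, numbered $1,\dots,T_i$ in order. Let $k_i(t)$ be the number of the interval containing $t$. For $\alpha\in\cA_i$ put $X_\alpha=k_i(t)$ if $W_t$ emits $\alpha$, and $X_\alpha=0$ if $\alpha\notin\cC$. The remaining items, of which there are at most two, get $X_\alpha=T_i$. Let
$$U_t=\bigcup_{i=1,2}\{\alpha\in\cA_i:X_\alpha\ge k_i(t)\}.$$
Then $J(W_t)\subseteq U_t$, and $U_t$ is determined by $\cC$ and $\xi_0,\dots,\xi_t$.

Let $R_i$ contain each item of $\cA_i$ independently with probability $\delta_i$. Put $Z_i=(R_i,X_{R_i})$ and $Z=(Z_1,Z_2)$. By \eqref{hier}, $I(Z;P)\le\sum_i\delta_i|\cA_i|\log(T_i+1)\le\zeta q$. Let $\nu_Z$ be the law of $P$ given $Z$, and write
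$$x_{\alpha,k}=\pr{X_\alpha=k\mid Z},\qquad x_\alpha=\pr{\alpha\in\cC\mid Z},\qquad a_t(J)=\pr{J\subseteq U_t\mid Z,\xi_t}$$
for fixed $t$ and $J$. Define $x_{\alpha,\ge k}$ and $x_{\alpha,>k}$ similarly.

Given $Z$, $\xi_t$ and $\xi_{t+1}$, the set $U_t$ must contain the known set $J(W_t)$. Hence $I(\xi_{t+1};U_t\mid Z,\xi_t)\ge-\E\log a_t(J(W_t))$. Revealing $Z,\cC,\xi_0,\dots,\xi_{q-1},v_q$ in turn, we obtain
\begin{equation}\label{chain}
\log|\cP|\le\zeta q+H(\cC\mid Z)+\E\mathcal M(\nu_Z)+\sum_{t=0}^{q-2}\E\log a_t(J(W_t)).
\end{equation}

Each $J(W_t)$ lies in $\cA_1$ or in $\cA_2$, so we can treat the two kinds of item separately. Fix $i$ and drop it from $\eta_i,T_i,\delta_i$. Write $k=k_i(t)$, $J_t=J(W_t)\cap\cA_i$ and $J^\circ=J(W^\circ)\cap\cA_i$. For $J\subseteq\cA_i$, let $f_J$ be the indicator of $J\subseteq U_t$, which is a function of $X_J$. Conditional expectations below are computed for a fixed time, state and set, and are then evaluated at the random ones. Call an event \emph{likely} if, for random $t$, its failure probability can be made arbitrarily small by the choice of the constants following $\eta$ in \eqref{hier}.

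\textbf{Claim 1.} It is likely that $x_{\alpha,k}\le\eta$ for all $\alpha\in J_t$.

We have $\sum_{\alpha\in\cA_i}x_{\alpha,k}\le3q/T$, so at most $3q/(T\eta)$ items violate the inequality. Each is emitted by $W^\circ$ with probability at most $2/(\zeta q)$. Thus $J^\circ$ contains one of them with probability at most $6/(\zeta T\eta)$. Apply Lemma \ref{transfer} with $Y=Z$.

\textbf{Claim 2.} It is likely that $\E[f_{J_t}\mid Z]\le\prod_{\alpha\in J_t}x_{\alpha,\ge k}+\eta^2/2$.

Only sets of two items matter, so $i=1$. Condition on the label $j(v,w)$ of $W^\circ=uvw$, and suppose that it is a colour $c'$. Apply Lemma \ref{pin} with $Z_0=Z_2$ and with $F$ the indicator of $\{c'\}\in U_t$. As the random set take $J^\circ\setminus\{\{c'\}\}$ if $|J^\circ|=2$, and the empty set otherwise. By Lemma \ref{spread}(ii), the mean collision probability is at most
$$\sum_{c'}\bigl(\epsilon\,\pr{j(v,w)=c'}+\epsilon/q\bigr)\le2\epsilon.$$
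Hence $\E[f_{J^\circ}\mid Z]-\prod_{\alpha\in J^\circ}x_{\alpha,\ge k}$ has mean square at most $\sqrt{2\epsilon}/\delta_1$. The claim follows from Markov's inequality and Lemma \ref{transfer} with $Y=Z$.

\textbf{Claim 3.} It is likely that $a_t(J_t)\le\E[f_{J_t}\mid Z]+\eta^2/2$.

Let $Y=(Z,X_{\cA_i})$. Then $I(Y;P)\le Cq$, where $C$ depends only on the constants preceding $\delta$. For a state $\xi$ put
$$\rho_\xi=\frac{\pr{\xi_t=\xi\mid Y}}{\pr{\xi^\circ=\xi}},\qquad\bar\rho_\xi=\E[\rho_\xi\mid Z],\qquad F_\xi=\min\{1,\delta\rho_\xi\}.$$
Note that $\rho_\xi$ depends only on $Z_{3-i}$ and $X_{\cA_i}$, and not on $R_i$. By Bayes' formula, on the event $\xi_t=\xi$ we have
$$a_t(J)-\E[f_J\mid Z]=\frac{\Cov(\rho_\xi,f_J\mid Z)}{\bar\rho_\xi}\le\frac{|\Cov(F_\xi,f_J\mid Z)|}{\delta\bar\rho_\xi}+\pr{\rho_\xi>1/\delta\mid Z,\xi_t=\xi}.$$
Markov's inequality gives $\pr{\rho_{\xi^\circ}>1/\delta}\le\delta$. By Lemma \ref{transfer} for this $Y$, the mean $\pr{\rho_{\xi_t}>1/\delta}$ of the last term is arbitrarily small. So this term is likely to be at most $\eta^2/4$. Directly from the definition, $\pr{\bar\rho_{\xi_t}<\delta}\le\delta$.

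Finally, condition on $\xi^\circ$ and apply Lemma \ref{pin} with $Z_0=Z_{3-i}$. By Lemma \ref{spread}(i), the mean square of $\Cov(F_{\xi^\circ},f_{J^\circ}\mid Z)$ is at most $\sqrt{3\epsilon}/\delta_1$ if $i=1$, and is $o(1)$ if $i=2$. By Markov's inequality and Lemma \ref{transfer} applied to $Z$, it is likely that $|\Cov(F_{\xi_t},f_{J_t}\mid Z)|\le\delta^3$. The first term is therefore likely to be at most $\delta$, which proves Claim 3.

\smallskip
By the three claims, with probability at least $1-\eta$,
$$\log a_t(J_t)\le\sum_{\alpha\in J_t}\log(x_{\alpha,>k}+2\eta).$$
In any case the left side exceeds the right by at most $2\log(1/\eta)$. Summing over $t$, and allowing for the two items that may not be emitted,
$$\sum_t\E\log a_t(J_t)\le\E\sum_{\alpha\in\cA_i}\sum_{k=1}^Tx_{\alpha,k}\log(x_{\alpha,>k}+2\eta)+2(\eta q+1)\log(1/\eta).$$
The inner sum is a lower Riemann sum for $\int_0^{x_\alpha}\log(s+2\eta)\,ds$. Since $\log(1+x)\le\sqrt x$, this integral is at most $x_\alpha\log x_\alpha-x_\alpha+3\sqrt\eta$. By \eqref{hier}, the errors for each $i$ add up to at most $\zeta q$. The popular singletons have $x_\alpha=1$ and together contribute at least $-\zeta q$ to $\mathcal G$. Substituting in \eqref{chain} gives $\log|\cP|\le\E[\mathcal M(\nu_Z)+\mathcal G(\nu_Z)]+4\zeta q$, so some value of $Z$ provides the required law.
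\end{proof}

\subsection{Random regular graphs}
We turn to the upper bound. In a \emph{local rule}, the vertices make independent, identically distributed choices. Each edge is then coloured independently, with a law depending only on the choices of its ends. In a local rule for vertex colouring, each vertex simply chooses its colour.

\begin{lemma}\label{rule}
Fix $0<a<\kappa$. For every large $\ell$ there is a local rule with $\ell+O(1)$ colours under which a path of length $\ell$ is rainbow with probability at least $a^\ell$.
\end{lemma}
\begin{proof}
Consider the matrices $N=\bigl(\begin{smallmatrix}\psi&\sigma\\\sigma&1\end{smallmatrix}\bigr)$ in which $(\sigma,\psi)$ is $(1,1)$ or $(\sigma(z),\psi(z))$ with $\frac12\le z<1$. They are positive semidefinite and have positive entries. Within the quadrant, $K$ is the intersection of the tangent half-planes $\{y:\langle Nx,y\rangle\le1\}$, over all such $N$ and all $x\ge0$ with $x^TNx=1$. By compactness, finitely many of these cut out a polygon $L$ with $2|L|<1/(ea)$.

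Let the sides of $L$ off the axes come from $(N_i,x_i)$, where $N_i$ has parameters $(\sigma_i,\psi_i)$. Put $(a_i,b_i)=N_ix_i$ and order the sides by decreasing $a_i/b_i$. The $i$th side is a vector $l_i(-b_i,a_i)$ with $l_i>0$, and it spans a triangle of area $l_i/2$ with the origin. So the numbers $\theta_i=l_i/(2|L|)$ sum to one.

Each vertex chooses \emph{type} $i$ with probability $\theta_i$. An edge is owned by its end of smaller type, and a fair coin breaks ties. The types have disjoint palettes. If $(\sigma_i,\psi_i)=(1,1)$, the edges owned by a vertex of type $i$ get independent uniform colours from its palette. Otherwise the palette is divided into pairs, the vertex chooses a uniformly random pair, and the edges that it owns get independent uniform colours from this pair.

Given the types and owners on the path, let $s_i$ and $y_i$ count the vertices of type $i$ which own exactly one and exactly two of its edges. Suppose that palette $i$ has size $q_i=s_i+2y_i$, rounded up to an even number if it is divided into pairs. For an undivided palette, the edges owned by type $i$ get distinct colours with probability $q_i!/q_i^{q_i}\ge e^{-q_i}$. For a palette of $k$ pairs, with $s_i$ even and $z=y_i/k$, Stirling's formula shows that this probability is
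$$\frac{k!}{(k-y_i)!\,(2k)^{y_i}}\cdot\frac{s_i!}{(2k)^{s_i}}\ge\ell^{-O(1)}\exp\Bigl(-2k+k\bigl((1-z)\log(1-z)+z-z\log2\bigr)\Bigr).$$
For any $z'$ we have $\sigma(z')^{s_i}\psi(z')^{y_i}=\exp\bigl(k((1-z)\log(1-z')+z'-z\log2)\bigr)$, which is largest at $z'=z$. For odd $s_i$ the probability is at least its value for $s_i+1$. In all cases it is at least $\ell^{-O(1)}e^{-q_i}\sigma_i^{s_i}\psi_i^{y_i}$. There are only $\ell^{O(1)}$ possible vectors $(s_i,y_i)_i$. Fix the palette sizes to suit the best of them, colouring arbitrarily where a palette is empty. The path is then rainbow with probability at least
$$\ell^{-O(1)}e^{-\ell}\,\E\prod_i\sigma_i^{s_i}\psi_i^{y_i}.$$

We compute the expectation with transfer matrices indexed by $(i,\text{owner})$ and $(i,\text{non-owner})$. Let $\mathbf N=\bigoplus_i\theta_iN_i$. Let $\mathbf T$ be the symmetric matrix whose entry between $(i,\text{owner})$ and $(i',\text{non-owner})$ is $1$, $\frac12$ or $0$ according as $i<i'$, $i=i'$ or $i>i'$, and whose other entries vanish. The expectation equals $f^T\mathbf T(\mathbf N\mathbf T)^{\ell-1}f$ for a fixed positive vector $f$. It is therefore $\Omega(\Lambda^\ell)$, where $\Lambda$ is the spectral radius of $\mathbf N\mathbf T$, or equivalently of $\mathbf N^{1/2}\mathbf T\mathbf N^{1/2}$. The vector $x=(x_i)$ satisfies $x^T\mathbf Nx=1$, so by \eqref{area}
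$$\Lambda\ge x^T\mathbf N\mathbf T\mathbf Nx=2\sum_{i<i'}\theta_i\theta_{i'}a_ib_{i'}+\sum_i\theta_i^2a_ib_i=\frac1{2|L|}>ea.\qedhere$$
\end{proof}

Such a rule joins many pairs of vertices, but we need to join all of them. We split the graph and use separate palettes on breadth-first layers, an idea taken from \cite{kks}. Our layers only have to reach depth $O(\log\log n)$. The lemma covers edge and vertex colourings at once.

\begin{lemma}\label{link}
Fix $0<a<1$ and $0<\zeta<\frac1{10}$. Suppose that for every large $\ell$ there is a local rule for edges (vertices) with $\ell+O(1)$ colours under which a path of length $\ell$ is rainbow with probability at least $a^\ell$. Then for every large fixed $r$, whp $rc(G_{n,r})$ (respectively $rvc(G_{n,r})$) is at most
$$\frac{\log n}{\log((1-2\zeta)ar)}+O(\log\log n).$$
\end{lemma}
\begin{proof}
Let $r_1$ be a large even constant depending on $\zeta$, and let $r_0=r-r_1$. Let $G_0$ and $G_1$ be independent random regular graphs of degrees $r_0$ and $r_1$. They are edge-disjoint with probability bounded away from zero, and on this condition their union is contiguous to $G_{n,r}$, see \cite{wormald}. It is thus enough to colour the multigraph $G_0\cup G_1$ whp.

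By the Local Lemma, $V$ can be split into $\lceil2/\zeta\rceil$ parts so that every vertex has at least four $G_1$-neighbours in each part. Let $S_1,S_2$ be the two smallest parts and let $S_0$ be the union of the others. Then $|S_1|,|S_2|\ge n/r_1$ and $|S_0|\ge(1-\zeta)n$.

\textbf{Claim 1.} Whp we can colour the edges of $G_1$ and the vertices of $S_1\cup S_2$ from two palettes of size $O(\log\log n)$ so that the following holds for $i=1,2$. Every vertex $x$ is joined to at least $\log^7n$ vertices of $S_i$ by paths in $G_1$ on which the edges have distinct colours of palette $i$, and so do the vertices other than $x$.

Let $h=\lceil7\log\log n\rceil+1$. Whp no ball of radius $h$ in $G_1$ contains two cycles, see \cite{dft}. In $G_1[S_i]$ choose a maximal set of roots at mutual distance greater than $2h$, and grow a breadth-first forest from them. It has depth at most $2h$, and each tree contains the ball of radius $h$ around its root. At most one edge of this ball is missing from the tree. So at least two of the branches at the root have at least $3^{h-1}\ge\log^7n$ vertices.

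Number the branches at each root. Colour a vertex, and the edge to its parent, by the triple consisting of $i$, its branch number and its depth. The roots get one further colour. Every vertex of $S_i$ can now climb to its root and descend into a large branch other than its own. Finally, each vertex outside $S_i$ selects an edge into $S_i$, and these edges get a new colour of palette $i$. No edge has to be selected twice, since the bipartite graph between $S_1$ and $S_2$ has minimum degree at least two and so has an orientation without sinks. This proves Claim 1.

\textbf{Claim 2.} Whp there is a colouring of $G_0$ with $\log n/\log((1-2\zeta)ar)+O(1)$ new colours in which $\Omega(n^2/\log^4n)$ pairs of $S_1\times S_2$ are joined by a rainbow path with all internal vertices in $S_0$.

Let $\ell=\lceil\log n/\log((1-2\zeta)ar)\rceil$, and use the rule for paths of length $\ell+1$. Let $\pi_k$ be the probability that a path with $k$ internal vertices is rainbow, with $\pi_k=1$ for $k\le0$. Put $b=(r_0-1)|S_0|/n\ge(1-2\zeta)r$. Since $\pi_\ell b^\ell\ge an$, there is a least $k\le\ell$ with $\pi_kb^k\ge n/\log^4n$. Then $\pi_{k'}b^{k'}\le rn/\log^4n$ for all $k'\le k$.

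Generate $G_0$ in the pairing model. Call a rainbow path from $S_1$ to $S_2$ \emph{good} if it has $k$ internal vertices, all in $S_0$. The expected number of good paths is $\Theta(n\pi_kb^k)=\Theta(n^2/\log^4n)$. Condition on one path being present and good. A second good path with the same ends contains a segment which meets the first path only in the two ends of the segment. This segment has some number $k'\le k$ of internal vertices. They lie in $S_0$ and form a rainbow path, whose colours are independent of the conditioning. The expected number of such segments is
$$O\Bigl(\sum_{k'\le k}\frac{k^2b^{k'}\pi_{k'-2}}n\Bigr)=O(1/\log n).$$
So the expected number of pairs joined by a good path is $\Omega(n^2/\log^4n)$.

Let $f$ be the conditional expectation of this number given the pairing. A switching of two pairs changes $f$ by at most the expected number of good paths through the four edges involved. This is $O(kr^k\pi_k)=O(kn(1-2\zeta)^{-k})$, which is at most $n^{5/4}$ for large $r$. If switchings change a function of the pairing by at most $c$, it deviates from its mean by $s$ with probability at most $2\exp(-s^2/(r_0nc^2))$, see \cite[Theorem 2.19]{wormald}. Taking $s=n^{1.8}$ shows that whp $f=\Omega(n^2/\log^4n)$, and Claim 2 follows.

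\smallskip
In the vertex case we retain from Claim 2 only the colours on $S_0$. Now apply independent uniformly random permutations of $S_1$ and $S_2$ to the coloured graph $G_0$. This preserves the law of $G_0$ given $G_1$. By Claim 2, at least $n/\log^5n$ vertices of $S_1$ are each joined to at least $n/\log^5n$ vertices of $S_2$. So two fixed subsets of $S_1$ and $S_2$ of size at least $\log^7n$ fail to contain a joined pair with probability at most $2\exp(-\log^2n)$.

Hence whp, for all vertices $x$ and $y$, there is a joined pair between the set which $x$ reaches in $S_1$ and the set which $y$ reaches in $S_2$. The three paths use disjoint palettes, so their concatenation contains a rainbow path from $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranreg} for edges]
The lower bound follows from Theorem \ref{expander}, with $\zeta/2$ in place of $\zeta$, and Friedman's theorem. The upper bound follows from Lemmas \ref{rule} and \ref{link}, with $a=\kappa-\zeta/2$ and with $\zeta/2$ in place of $\zeta$.
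\end{proof}

\section{Vertex rainbow connectivity}
The maximum degree argument needs only small changes.

\begin{proof}[Proof of Theorem \ref{moore} for vertices]
Consider a path $v_1\dots v_\ell$ on which all vertices have distinct colours. For $1<i<\ell$, let $p_i$ count the neighbours of $v_i$ whose colour appears on $v_1\dots v_{i-1}$. As before, there are at most $r-p_i$ ways to continue forwards from $v_i$, and at most $p_i$ ways to continue backwards once the colour set is known. So with $q$ colours and $b=\lfloor r^2/4\rfloor$, there are $O\bigl(n(\binom q\ell b^\ell)^{1/2}\bigr)$ such paths. Each is the interior of at most $r^2$ rainbow paths. Hence a rainbow colouring requires $n=O(\sqrt q\,(b+1)^{q/2})$.
\end{proof}

\subsection{Expanders and random regular graphs}
For vertices, no colouring of an expander does much better than the uniformly random one. The proof uses a decomposition of the transition matrix due to Rozenman and Vadhan \cite{rv}.

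\begin{lemma}\label{vcount}
Colour the vertices of an $(n,r,\lambda)$-graph from $[q]$, and suppose that $\theta=(\lambda/r)^{1/3}\le1$. A uniformly random walk on $q$ vertices sees every colour with probability at most $e^{2\theta q}\,q!/q^q$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ have an orthonormal basis $(e_S)_{S\subseteq[q]}$. Define commuting contractions $x_c$ on $\mathcal H$ by $x_ce_S=e_{S\cup\{c\}}$ for $c\notin S$, and $x_ce_S=0$ otherwise. On $L^2(V)\otimes\mathcal H$, let $F$ act as $x_c$ over each vertex of colour $c$. With $Q$ and $\Pi$ as before, the probability equals
$$\langle1\otimes e_{[q]},\ F(QF)^{q-1}(1\otimes e_\emptyset)\rangle.$$
Write $Q=(1-\theta^3)\Pi+\theta^3E$, where $\|E\|\le1$, and expand. A term with $k$ factors $E$ breaks up at the factors $\Pi$ into a product of operators on $\mathcal H$. Each of these is the compression of some $F(EF)^i$ to the constant functions. They are contractions, and they commute because they are polynomials in the $x_c$. At least $q-2k$ of them equal $L=\sum_cp_cx_c$, where $p_c$ is the density of colour $c$.

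Put $j=\min\{2k,q\}$. Apart from its coefficient, the term has absolute value at most $\|L^{q-j}e_\emptyset\|_2\le\|L^{q-j}e_\emptyset\|_1$. The last quantity is the probability that $q-j$ independent samples from $(p_c)$ are distinct, which is largest for the uniform law. So it is at most
$$\frac{q!}{q^q}\cdot\frac{q^j}{j!}\le\frac{q!}{q^q}\,e^{\theta q}\theta^{-2k}.$$
Summing over all terms with their coefficients, the factors $\theta^{-2k}$ contribute at most $(1+\theta)^q\le e^{\theta q}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{expander} and \ref{ranreg} for vertices]
Let $\mu$ be small and consider a rainbow vertex colouring with $k$ colours. By Lemma \ref{vcount}, each set of $q$ colours is the set of internal colours of at most $C'nr((e^{-1}+\zeta/2)r)^q$ rainbow paths. Summing over all sets gives $n-1\le C'r((e^{-1}+\zeta)r)^k$. This proves Theorem \ref{expander}, and with it the lower bound in Theorem \ref{ranreg}.

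For the upper bound, let every vertex choose one of $\ell$ colours uniformly at random. A path of length $\ell$ is rainbow with probability at least $\ell!/\ell^\ell\ge e^{-\ell}$, so Lemma \ref{link} applies with $a=1/e$.
\end{proof}

\section*{Concluding remarks}
We have shown that the rainbow edge and vertex connectivity of $G_{n,r}$ are never asymptotic to the diameter, and we have found the leading term of the gap as $r$ grows. Our results do not give the exact constant for any single value of $r$, nor do they show that $rc(G_{n,r})/\log n$ converges. The case $r=3$ would be a natural place to start. It would also be interesting to know whether the upper bounds of Theorem \ref{ranreg} hold in every strong spectral expander of asymptotically optimal diameter.

\end{document}
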